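\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\Q{\mathcal Q}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Self-similar profiles for ballistic annihilation]{Uniqueness and classification of self-similar profiles for a kinetic annihilation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-similar solutions of the Boltzmann equation for hard spheres in which a collision destroys both particles with probability $\al$. Bagland and Lods proved that the profile is unique, among those with a finite third moment, when $\al$ is small enough. In dimension three we prove uniqueness for $0<\al\leq 1/100$, among measures with a finite moment of order $3-4\al$ and with no symmetry assumption. This order is optimal. In the same range of $\al$ we determine all profiles of finite energy whose temperature does not increase. They are radially symmetric, there is exactly one for each cooling rate in an interval $[0,B_\al]$, and all but one of them have a power-law tail. The critical order of moments is also identified in every dimension.
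\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with probabilistic ballistic annihilation \cite{Trizac,CDT}. In this model, two hard spheres that collide are removed with probability $\al\in(0,1)$, and are scattered elastically with probability
$$\beta:=1-\al .$$
For a spatially homogeneous gas in dimension $d\geq2$, the velocity distribution solves
\begin{equation}\label{BE}
\partial_tf=\beta\,\Q^+(f,f)-\nu_f\,f,\qquad \nu_f(v)=\int_{\R^d}|v-w|\,f(\d w).
\end{equation}
The gain operator is given by
$$\int\varphi\,\d\Q^+(f,f)=\iint|v-w|\,\av{\varphi}_{v,w}\,f(\d v)f(\d w),$$
where $\av\varphi_{v,w}$ is the mean value of $\varphi$ on the sphere with diameter $[v,w]$.

\subsection{Self-similar solutions}
The profile $\psi$ of a self-similar solution of \eqref{BE} satisfies
\begin{equation}\label{steady}
A\psi+B\,v\cdot\nabla\psi=\beta\,\Q^+(\psi,\psi)-\nu_\psi\,\psi
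\end{equation}
for some constants $A$ and $B$. If $\psi$ has unit mass, then $A=dB-\al a$, where $a=\int\nu_\psi\,\d\psi$. We write $m_k=\int|v|^k\d\psi$ and
$$K[\varphi](v,w)=|v-w|\big(2\beta\av\varphi_{v,w}-\varphi(v)-\varphi(w)\big).$$

\begin{defi}
A \emph{profile with rate} $B\in\R$ is a probability measure $\psi$ on $\R^d$ with zero mean and $0<m_2<\infty$ such that
\begin{equation}\label{weak}
\frac12\iint K[\varphi]\,\d\psi\,\d\psi+\int\big(\al a\varphi+B\,v\cdot\nabla\varphi\big)\d\psi=0\qquad\forall\varphi\in C^1_c(\R^d).
\end{equation}
It is \emph{normalized} if $m_2=1$, and \emph{regular} if $m_k<\infty$ for all $k\geq 0$.
\end{defi}

The image of a profile under $v\mapsto\lambda v$ is a profile with rate $\lambda B$, so the normalization is only a choice of units. When $\al a+B>0$, the mass and the thermal speed of the associated solution are proportional to
$$\big(1+(\al a+B)t\big)^{-\frac{\al a}{\al a+B}}\qquad\text{and}\qquad\big(1+(\al a+B)t\big)^{-\frac{B}{\al a+B}}.$$
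Thus $B\geq0$ means that the temperature does not increase, and $\al a+2B\geq0$ means that the energy does not increase. If $m_3<\infty$, the choice $\varphi=|v|^2$ gives
\begin{equation}\label{Bformula}
(\al a+2B)\,m_2=\al\int\nu_\psi\,|v|^2\,\d\psi .
\end{equation}
Conversely, \eqref{Bformula} forces $m_3<\infty$, because $\nu_\psi(v)\geq|v|$. The following is known.

\begin{theo}[Bagland and Lods \cite{BL1,BL2}]\label{theo:BL}
For each $d\geq2$ there is $\al^\sharp>0$ such that, for $0<\al<\al^\sharp$, exactly one normalized profile $\psi\in L^1(\R^d)$ satisfies \eqref{Bformula}.
\end{theo}

Alonso, Bagland and Lods \cite{ABL} later proved that this profile attracts a large class of solutions, again for small $\al$. Both works perturb the elastic equation around the Maxwellian, following the approach of \cite{MM} for granular gases. Their thresholds are described as explicit, but they depend on high-order regularity and spectral estimates, and no numerical value is obtained.

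Our main result gives a numerical range in the physical dimension. It also replaces the third moment by the optimal one, and it describes the profiles that appear when this moment is infinite.

\begin{theo}\label{theo:main}
Let $d=3$ and $0<\al\leq\frac1{100}$.
\begin{enumerate}[\rm(i)]
\item There is exactly one normalized profile with $m_{3-4\al}<\infty$. It is regular, and its rate $B_\al$ is positive.
\item For each $B\in[0,B_\al]$ there is exactly one normalized profile $\psi_B$ with rate $B$. It is a radially symmetric function. No normalized profile has rate $B>B_\al$.
\item If $0\leq B<B_\al$, then $R^{3-4\al}\,\psi_B(\{|v|>R\})$ has a finite positive limit as $R\to\infty$.
\end{enumerate}
Within the class of radially symmetric profiles, the same statements hold for $0<\al<\frac14$.
\end{theo}

In particular, Theorem \ref{theo:BL} holds with $\al^\sharp=1/100$ when $d=3$. The critical moment can be found in all dimensions. Let
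$$\varrho(k)=\av{|\cdot|^k}_{e,0}\quad(|e|=1),\qquad \al_d=1-\frac1{2\varrho(1)}\in\Big(0,\frac12\Big).$$
The function $\varrho$ is decreasing and $\varrho(2)=\frac12$. Hence, for $0<\al<\al_d$, the equation $2\beta\varrho(p)=1$ has a unique root $p\in(1,2)$. In dimension three, $\varrho(k)=2/(k+2)$, $\al_3=\frac14$ and $p=2-4\al$.

\begin{theo}\label{theo:alld}
Let $d\geq2$ and $0<\al<\al_d$. Every profile has $m_k<\infty$ for $0\leq k<1+p$, and every profile with $m_{1+p}<\infty$ is regular. There exist two normalized radial profiles in $L^1(\R^d)$, one of which is regular, while the other has rate $B=0$ and $m_{1+p}=\infty$.
\end{theo}

So, for small $\al$, condition \eqref{Bformula} in Theorem \ref{theo:BL} can be replaced by $m_{1+p}<\infty$, and by no moment condition of lower order. In \cite{BL1,BL2}, \eqref{Bformula} is derived formally from the finiteness of mass and energy. Theorem \ref{theo:alld} shows that it is an additional assumption.

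\begin{rmq}
The number $1/100$ comes from our estimates and is not expected to be optimal. The simulations of \cite{CDT} suggest that there is a distinguished profile for all $\al<1$, and we do not prove a uniqueness statement on that whole range. Nor do we classify the heavy-tailed profiles with $B<0$.
\end{rmq}

\subsection{Strategy of proof and organization of the paper}
We never compare a profile with the Maxwellian. The proof has three steps.
\begin{enumerate}
\item \emph{Tails.} A fast particle sees the rest of the gas almost at rest, and collisions with particles at rest conserve $m_p$. Each profile therefore carries a flux $J\geq0$ of this moment coming from infinity, and the regular profiles are those with $J=0$. The sign of $J$ also gives an upper bound on $B$.
\item \emph{Symmetry.} The difference between a profile and its mirror image solves a linear equation. We estimate it in $\dot H^{-2}$ and $\dot H^{-3}$ simultaneously. Once the velocity of the collision partner is fixed, both quadratic forms are homogeneous and can be diagonalized exactly.
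\item \emph{Comparison.} Radial profiles with the same rate $B\geq 0$ are totally ordered by their flux. Two ordered profiles with the same energy coincide.
\end{enumerate}

Several ideas come from elsewhere. The moment estimates are of Povzner type \cite{Bob}. Steady states fed by a cascade from infinite velocities were found formally for inelastic gases by Ben-Naim and Machta \cite{BM}, and energy entering from infinity causes non-uniqueness for the elastic equation \cite{Wen}. Weak distances are a standard tool for Maxwell molecules \cite{TV}. The diagonalization in the second step uses spherical harmonics and a logarithmic variable, as in the weighted polyharmonic identities of Mayboroda and Maz'ya \cite{MaMa}. The third step is a sliding argument in the sense of \cite{BN}.

Section \ref{sec:apost} contains the estimates on profiles, and Section \ref{sec:unique} proves the two theorems. The diagonalization is carried out in Appendix \ref{app:forms}, profiles are constructed in Appendix \ref{app:exist}, and Appendix \ref{app:ineq} proves some inequalities for odd potentials.

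\subsection{Notations}
We write $\nu=\nu_\psi$ when the profile is clear, and we identify a radial function with a function of $r=|v|$. The triangle inequality and Jensen's inequality give
\begin{equation}\label{basic}
\nu(v)\geq\max(|v|,a/2),\qquad a\leq\min(2m_1,\sqrt{2m_2}).
\end{equation}
The letter $C$ denotes a constant that may change from line to line.

\section{A posteriori estimates on profiles}\label{sec:apost}

In this section $0<\al<\al_d$ and $\psi$ is a profile with rate $B$. By truncation and dominated convergence, if $q\geq0$ and $m_{q+1}<\infty$, then \eqref{weak} holds for all $\varphi\in C^1$ with $|\varphi|+|v\cdot\nabla\varphi|\leq C(1+|v|)^q$. This always applies with $q=1$.

\subsection{Integral representation}

\begin{lem}\label{lem:rep}
For every Borel function $\varphi\geq0$,
\begin{equation}\label{rep}
\int\varphi\,\d\psi=\beta\int_0^\infty\!\!\int\exp\Big(\al at-\int_0^t\nu(e^{Bs}v)\,\d s\Big)\varphi(e^{Bt}v)\,\Q^+(\psi,\psi)(\d v)\,\d t .
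\end{equation}
In particular, $\psi$ has no atoms. If $\psi$ is radial, then it is absolutely continuous, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $\psi$ is regular, then $B>0$.
\item If $d=3$ and $B\geq0$, then $m_{-1}<\infty$ and the support of $\psi$ is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove \eqref{rep} for $\varphi\in C_c^1$. Let $\theta(v)$ be the integral in $t$ on the right-hand side. Since $\nu-\al a\geq(\frac12-\al)a>0$, the function $\theta$ is bounded and continuous, and $Bv\cdot\nabla\theta=(\nu-\al a)\theta-\varphi$. Using mollifications of $\theta$ in \eqref{weak} gives \eqref{rep}.

The measure $\Q^+(\psi,\psi)$ has no atoms, so neither has $\psi$. If $v\neq\pm w$, the modulus of a uniform point on the sphere with diameter $[v,w]$ has an absolutely continuous law. For radial $\psi$ this shows that $\Q^+(\psi,\psi)$ is absolutely continuous, and then so is $\psi$. Moreover $\nu$ is then radial and strictly convex, hence strictly increasing in $|v|$. Chebyshev's inequality gives $\int\nu|v|^2\d\psi>am_2$, and (i) follows from \eqref{Bformula}.

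In dimension three, Newton's theorem gives $|v-w|\av{|\cdot|^{-1}}_{v,w}\leq2$, so $m_{-1}<\infty$ by \eqref{rep}. Finally, two nearly orthogonal velocities of modulus close to $R$ produce speeds larger than $R$ with positive probability. By \eqref{rep}, the support cannot have a largest speed $R$.
\end{proof}

\subsection{Moment estimates}
Let $k\geq1$, and let $\varphi$ be a locally Lipschitz radial function with
\begin{equation}\label{class}
\varphi(0)=0,\qquad|\varphi'(r)|\leq kr^{k-1}.
\end{equation}
Set $\mathcal R[\varphi](v,w)=K[\varphi](v,w)-K[\varphi](v,0)-K[\varphi](0,w)$. On the ball $|w|\leq|v|$, the function $K[\varphi](v,\cdot)$ has Lipschitz constant at most $C_k|v|^k$, and $|K[\varphi](0,w)|\leq C_k|w|^{k+1}$. By symmetry,
\begin{equation}\label{rem}
|\mathcal R[\varphi](v,w)|\leq C_k\big(|v|^k|w|+|v||w|^k\big).
\end{equation}
For an admissible $\varphi$ of this kind, \eqref{weak} reads
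\begin{equation}\label{split}
\int K[\varphi](v,0)\,\d\psi=\mathcal E[\varphi]:=-\frac12\iint\mathcal R[\varphi]\,\d\psi\,\d\psi-\int(\al a\varphi+Bv\cdot\nabla\varphi)\,\d\psi,
\end{equation}
and $|\mathcal E[\varphi]|\leq C_k(m_1+|B|)m_k$.

\begin{prop}\label{prop:mom}
One has $m_{1+q}<\infty$ for $1\leq q<p$. If $m_{1+p}<\infty$, then $\psi$ is regular.
\end{prop}

\begin{proof}
The sphere with diameter $[0,v]$ lies in the closed ball of radius $|v|$. Hence $\av\varphi_{v,0}\geq\varrho(q)\varphi(v)$ if $\varphi/r^q$ is nonincreasing, and the reverse inequality holds if $\varphi/r^q$ is nondecreasing.

For $1\leq q<p$, take $\varphi=r^q/(1+(r/R)^q)$ in \eqref{split}. This gives
$$(2\beta\varrho(q)-1)\int|v|\varphi\,\d\psi\leq C(m_1+|B|)m_q .$$
The factor on the left is positive, and we let $R\to\infty$.

Next suppose that $m_{q+1}<\infty$ for some $q\geq p$. The function $\varphi=r^{q+1}/(1+r/R)$ is admissible and satisfies \eqref{class} with $k=q+1$, so $\mathcal E[\varphi]$ is bounded uniformly in $R$. As $\varphi/r^p$ is nondecreasing, $-K[\varphi](v,0)\geq0$. This quantity tends to $(1-2\beta\varrho(q+1))|v|^{q+2}$ as $R\to\infty$. Fatou's lemma gives $m_{q+2}<\infty$, and we iterate.
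\end{proof}

\subsection{High-energy tails}
In the rest of this section $d=3$. By Archimedes' theorem, if $v'$ is uniform on the sphere with diameter $[v,w]$, then $|v'|^2$ is uniform on a subinterval of $[0,|v|^2+|w|^2]$ with the same midpoint. By concavity,
\begin{equation}\label{arch}
\av{|\cdot|^k}_{v,w}\geq\frac2{k+2}\big(|v|^2+|w|^2\big)^{k/2},\qquad0<k\leq2 .
\end{equation}
For $c>0$ we set
$$\varphi_c(v)=\Big(1-\frac c{|v|}\Big)_+,\qquad H(c)=\int\varphi_c\,\d\psi .$$
The function $H$ is convex and nonincreasing.

\begin{prop}\label{prop:tail}
The limit $J=\lim_{R\to\infty}R^p\int_R^\infty H(c)\,\d c$ exists and is finite. It vanishes if and only if $\psi$ is regular. If $J>0$, then
\begin{equation}\label{tail}
H(R)\sim pJR^{-1-p},\qquad\psi(\{|v|>R\})\sim p(p+2)JR^{-1-p}\qquad(R\to\infty).
\end{equation}
If $\psi$ is normalized, then
\begin{equation}\label{Bbound}
\al a+pB\leq\sqrt2\,(1-4^{-\al})\leq1.961\,\al .
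\end{equation}
\end{prop}

\begin{proof}
Let $\chi_R=p(p+1)\int_0^Rc^{p-1}\varphi_c\,\d c$. This function equals $r^p$ for $r\leq R$ and $R^p(1+p-pR/r)$ for $r\geq R$. It is admissible and satisfies \eqref{class} with $k=p$. Since $2\beta=1+p/2$,
$$c^{p-1}\,rK[\varphi_c](v,0)=c^{p-1}\big(2\beta(r-c)_+^2-r(r-c)_+\big)=\tfrac12\,\partial_c\big(c^p(r-c)_+^2\big).$$
Hence \eqref{split} becomes
$$p(p+1)R^p\int_R^\infty H(c)\,\d c=\mathcal E[\chi_R].$$
By \eqref{rem} and dominated convergence, $J$ exists and $p(p+1)J=\mathcal E[r^p]$.

A regular profile clearly has $J=0$. Conversely, if $J=0$, then $\mathcal E[\chi_R]=\mathcal E[\chi_R-r^p]$. The integrands in the last expression vanish unless $\max(|v|,|w|)>R/2$. Since $m_{p+1/2}<\infty$, it is $O(R^{-1/2})$. Therefore $\psi(\{|v|>R\})=O(R^{-p-3/2})$, so $m_{1+p}<\infty$ and $\psi$ is regular.

If $J>0$, we apply the monotone density theorem \cite[\S1.7]{BGT} to $H$ and then to $-H'$, where $H'$ is the right derivative. Since $\psi(\{|v|>R\})=H(R)-RH'(R)$, this gives \eqref{tail}.

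To prove \eqref{Bbound}, note that $\mathcal R[r^p]=K[r^p]$. Thus $J\geq0$ means
$$(\al a+pB)m_p\leq-\frac12\iint K[r^p]\,\d\psi\,\d\psi .$$
Put $\theta=p/2=1-2\al$, $x=|v|^2$ and $y=|w|^2$. By \eqref{arch},
$$-K[r^p]\leq|v-w|\big(x^\theta+y^\theta-(x+y)^\theta\big)\leq(2-2^\theta)\,|v-w|\,(xy)^{\theta/2}.$$
The second inequality is a known elementary one \cite{Jam}. To check it, take $x=e^z$, $y=e^{-z}$ and $t=e^{-2z}\leq1$. It is an equality at $z=0$, and $x^\theta+y^\theta-(x+y)^\theta$ decreases with $z$ because
$$(1-t^\theta)(1+t)^{1-\theta}\leq1-t^\theta+(1-\theta)t(1-t)\leq1-t .$$
Finally, the Cauchy--Schwarz inequality gives $\iint|v-w|(xy)^{\theta/2}\d\psi\,\d\psi\leq\sqrt2\,m_p$.
\end{proof}

We call $J$ the \emph{flux} of the profile.

\subsection{Lower bound on the collision frequency}

\begin{prop}\label{prop:nu}
If $\psi$ is normalized and $\al a+B\geq0$, then $\nu(v)^2\geq\frac{40}{69}(1-4\al)$ for all $v$.
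\end{prop}

\begin{proof}
As $\psi$ has no atoms, $\nu$ is $C^1$. Let $z$ be a point where $\nu$ is minimal. By smoothing, we may take $\varphi=|\cdot-z|$ in \eqref{weak}. Since $\int\nabla\varphi\,\d\psi=-\nabla\nu(z)=0$, we get
\begin{equation}\label{Kneg}
\iint K[\varphi]\,\d\psi\,\d\psi=-2(\al a+B)\nu(z)\leq0 .
\end{equation}
Write $r=|v-z|$, $\rho=|w-z|$, $u=|v-w|$ and $\Gamma=\frac43\sqrt{r^2+\rho^2}-r-\rho$. By \eqref{arch},
$$K[\varphi]\geq u\Gamma-\tfrac{2\al}3(u^2+r^2+\rho^2).$$
We claim that
$$u\Gamma\geq\tfrac{11}{120}u^2+\tfrac{29}{120}(r^2+\rho^2)-\tfrac{23}{20}r\rho .$$
We may assume that $r=1\geq\rho$, and then $\Gamma\geq\frac13-\rho+\frac8{15}\rho^2$. The difference between the two sides is concave in $u\in[1-\rho,1+\rho]$. At the two endpoints it is at least $\frac65\rho^2-\frac8{15}\rho^3\geq0$ and $\frac8{15}\rho(\rho-\frac34)^2\geq0$ respectively. This proves the claim.

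Under $\psi\otimes\psi$, the means of $u^2$, $r^2+\rho^2$ and $r\rho$ are $2$, $2+2|z|^2$ and $\nu(z)^2$. So \eqref{Kneg} gives $\frac{23}{20}\nu(z)^2\geq\frac23(1-4\al)$.
\end{proof}

\subsection{Estimates for the difference of two profiles}\label{sec:diff}
Let $g$ be a signed measure on $\R^3$ such that
\begin{equation}\label{gcond}
\int(1+|v|^2)\,\d|g|<\infty,\qquad\int(1,v,|v|^2)\,\d g=0 .
\end{equation}
We associate with it the potentials
$$U(v)=\int|v-y|\,g(\d y),\qquad\Phi(v)=\frac1{12}\int\big(|v-y|^3-|y|^3+3|y|\,y\cdot v\big)\,g(\d y).$$
They satisfy $\Delta\Phi=U$, $\Delta^2U=-8\pi g$, $\Phi(0)=0$ and $\nabla\Phi(0)=0$. By \eqref{gcond}, $U$ and $\nabla\Phi$ are bounded, and $|\widehat g(\xi)|\leq C\min(1,|\xi|^2)$. Hence the quantities
$$n_1=\int|\Delta U|^2\,\d v,\qquad n_3=\int|\nabla U|^2\,\d v$$
are finite. They are multiples of $\|g\|^2_{\dot H^{-2}}$ and $\|g\|^2_{\dot H^{-3}}$, and the index is the degree of homogeneity under dilations.

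We shall use the following approximation. By truncating, mollifying and adding a small correction, we find $g_j\in C_c^\infty$ that satisfy \eqref{gcond} and converge weakly to $g$, with $1+|v|^2$ uniformly integrable for $|g_j|$. Then $U_j\to U$ and $\nabla\Phi_j\to\nabla\Phi$ boundedly and locally uniformly. Dominated convergence in Fourier variables shows that $\Delta U_j$ and $\nabla U_j$ converge in $L^2$. In this way one obtains
\begin{equation}\label{pairings}
-8\pi\int U\,\d g=n_1,\qquad8\pi\int\Phi\,\d g=n_3,\qquad8\pi\int v\cdot\nabla\Phi\,\d g=\tfrac32n_3 .
\end{equation}
If $g$ has no atoms, then $U\in C^1$, and symmetrization gives $-8\pi\int v\cdot\nabla U\,\d g=\frac12n_1$.

The next result is the key estimate. It holds for each fixed velocity $w$ of the collision partner, and it is proved in Appendix \ref{app:forms}.

\begin{theo}\label{theo:forms}
Let $0\leq\al\leq1$, let $g$ satisfy \eqref{gcond}, and let $w\in\R^3$. Then
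\begin{align*}
D_1(w)&:=4\pi(1+2\al)U(w)^2+8\pi\int K[U](v,w)\,g(\d v),\\
D_3(w)&:=16\pi\al\big(|\nabla\Phi(w)|^2-\Phi(w)U(w)\big)-8\pi\int K[\Phi](v,w)\,g(\d v)
\end{align*}
are nonnegative, and
\begin{align}
\int|v-w|\,|\Delta U(v)|^2\,\d v&\leq4D_1(w)+\tfrac{11}{10}\sqrt{n_1n_3},\label{ineqA}\\
n_3^2&\leq\big(7D_1(w)+\tfrac34\sqrt{n_1n_3}\big)D_3(w).\label{ineqB}
\end{align}
\end{theo}

\section{Symmetry and uniqueness results}\label{sec:unique}

\subsection{Radial symmetry}

\begin{theo}\label{theo:sym}
Let $d=3$ and $0<\al\leq\frac1{100}$. Every profile with $\al a+2B\geq0$ is radially symmetric.
\end{theo}

\begin{proof}
Normalize the profile $\psi$. Then $a\leq\sqrt2$ and $p\geq1.96$. Proposition \ref{prop:nu} and \eqref{Bbound} give
\begin{equation}\label{numbers}
\nu\geq0.745,\qquad\al a+\tfrac12B\leq0.016,\qquad\al a+\tfrac32B\leq0.0184 .
\end{equation}
Let $\bar\psi$ be the mirror image of $\psi$ in a plane through the origin. It is a profile with the same $a$ and $B$. Set $g=\psi-\bar\psi$ and $s=\frac12(\psi+\bar\psi)$. Since reflections generate the orthogonal group, it suffices to prove that $g=0$.

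Suppose that $g\neq0$. The measure $g$ satisfies \eqref{gcond} and has no atoms. We put $\eta=\sqrt{n_3/n_1}$. Subtracting the two equations gives
$$\iint K[\varphi](v,w)\,g(\d v)\,s(\d w)+\int(\al a\varphi+Bv\cdot\nabla\varphi)\,\d g=0 .$$
We take $\varphi=U$ and $\varphi=\Phi$. By \eqref{pairings} and the identity following it,
\begin{align}
\int D_1\,\d s&=\big(\al a+\tfrac12B\big)n_1+4\pi(1+2\al)\int U^2\,\d s,\label{id1}\\
\int D_3\,\d s&=\big(\al a+\tfrac32B\big)n_3+16\pi\al\int\big(|\nabla\Phi|^2-\Phi U\big)\,\d s.\label{id3}
\end{align}

\emph{First step: lower bound on $\eta$.} The function $U(e^{Bt}\cdot)$ is odd under the reflection, and its Dirichlet integral is $e^{-Bt}n_3$. We apply \eqref{rep} with $\varphi=U^2$ and use the trace inequality \eqref{trace}. Since $B\geq-\al a/2$,
\begin{equation}\label{U2}
4\pi\int U^2\,\d s=4\pi\int U^2\,\d\psi\leq\frac43\,\frac{\beta\,n_3}{0.745-\al a+B}\leq1.83\,n_3 .
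\end{equation}
Thus \eqref{id1} gives
\begin{equation}\label{D1}
\int D_1\,\d s\leq0.016\,n_1+1.87\,n_3 .
\end{equation}
We integrate \eqref{ineqA} against $s(\d w)$ and divide by $n_1$. As $\nu_s\geq0.745$,
$$0.745\leq0.064+7.48\,\eta^2+1.1\,\eta .$$
Therefore $\eta\geq0.235$. Returning to \eqref{D1}, we find
\begin{equation}\label{X}
7\int D_1\,\d s+\tfrac34\sqrt{n_1n_3}\leq\Big(\frac{0.112}{\eta^2}+13.09+\frac{0.75}\eta\Big)n_3\leq18.4\,n_3 .
\end{equation}

\emph{Second step: upper bound on $D_3$.} By \eqref{sup} and \eqref{U2},
$$4\pi\Big(\int U^4\,\d s\Big)^{1/2}\leq\sqrt{1.83/\eta}\;n_3\leq2.8\,n_3 .$$
We now use \eqref{Phi}, H\"older's inequality and $\int|w|^2\d s=1$. They give $16\pi\int|\nabla\Phi|^2\d s\leq n_3$ and
$$16\pi\int|\Phi U|\,\d s\leq16\pi\Big(\frac{n_3}{48\pi}\Big)^{1/2}\Big(\int U^4\,\d s\Big)^{1/4}\leq1.94\,n_3 .$$
Hence \eqref{id3} and \eqref{numbers} yield
\begin{equation}\label{D3}
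\int D_3\,\d s\leq(0.0184+0.01+0.0194)\,n_3=0.0478\,n_3 .
\end{equation}

\emph{Conclusion.} We integrate the square root of \eqref{ineqB} against $s(\d w)$. By the Cauchy--Schwarz inequality, \eqref{X} and \eqref{D3},
$$n_3^2\leq18.4\times0.0478\;n_3^2\leq0.88\,n_3^2 .$$
This contradicts $g\neq0$.
\end{proof}

\subsection{Comparison of radial profiles}
In this subsection $d=3$ and $0<\al<\frac14$. Let $\psi_1,\psi_2$ be radial profiles with rates $B_1,B_2\geq0$, not necessarily normalized. We use the index $i$ for the quantities attached to $\psi_i$. By Lemma \ref{lem:rep}, $H_i$ is $C^1$ on $[0,\infty)$, with $H_i(0)=1$ and
$$H_i'(c)=-\int_{|v|>c}|v|^{-1}\,\d\psi_i<0 .$$
Set $G=H_1-H_2$, $s=\frac12(\psi_1+\psi_2)$, $\bar a=\frac12(a_1+a_2)$ and
$$\mathcal L\varphi(v)=\int K[\varphi](v,w)\,s(\d w)+\al\bar a\,\varphi(v)+2\al\,\nu_s(v)\int\varphi\,\d s .$$
For a radial function $\varphi$, Taylor's formula for $r\varphi(r)$ writes $\varphi$ as a constant plus a superposition of the $\varphi_c$. This gives
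\begin{equation}\label{taylor}
\int\varphi\,\d(\psi_1-\psi_2)=\int_0^\infty G\,(r\varphi)''\,\d r .
\end{equation}

\begin{lem}\label{lem:kernel}
There is $\gamma>0$ such that, for every $c>0$,
$$(r\mathcal L\varphi_c)''=-(\nu_s(c)-\al\bar a)\,\delta_c+k(c,r),$$
where $k$ is bounded and nonnegative, and $k(c,r)\geq\gamma F(c)$ for $r>c$. Here $F(c)=\int\min(1,c/|w|)\,s(\d w)$.
\end{lem}

\begin{proof}
Let $|v|=r$, $|w|=\rho$, $R^2=r^2+\rho^2$ and $h(r)=r\varphi_c(r)=(r-c)_+$. Averaging over the direction of $w$ turns $|v-w|$ into
$$k_0=\max(r,\rho)+\frac{\min(r,\rho)^2}{3\max(r,\rho)},$$
and it turns $|v-w|\av{\varphi_c}_{v,w}$ into $2I/(r\rho)$, where
$$I=\int_0^Rh(r')\min(r,\rho,r',\rho')\,\d r',\qquad\rho'=\sqrt{R^2-r'^2}.$$
This is Carleman's formula \cite{Car}. Indeed, $P=|v+w|$ has density $P/(2r\rho)$ on $[|r-\rho|,r+\rho]$. Given $v$ and $w$, the variable $r'^2$ is uniform on the set where $|r'-\rho'|\leq P\leq r'+\rho'$, which is an interval of length $P|v-w|$. The two intervals for $P$ are nested, and the shorter one has length $2\min(r,\rho,r',\rho')$.

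Let $\mu=\min(1,r/\rho)$, so that $\partial_r^2(rk_0)=2\mu$. One computes
$$\partial_rI=\mathbf 1_{r<\rho}\int_r^\rho h+r\int_0^{\min(r,\rho)}\varphi_c\big(\sqrt{R^2-y^2}\big)\,\d y .$$
This is a Lipschitz function of $r$, with $|\partial_r^2I|\leq C\min(r,\rho)$. So the only singular part of $(r\mathcal L\varphi_c)''$ comes from $h''=\delta_c$. For $r\neq c$ we obtain the bounded function
$$k(c,r)=\int\Big(\frac{4\beta}\rho\,\partial_r^2I-\partial_r^2(k_0h)-2\mu\varphi_c(\rho)+4\al\mu\big(1-F(c)\big)\Big)\,s(\d w).$$

Let first $r<c$, so that $h$ vanishes near $r$. If $\rho<r$, then $\partial_r^2I\geq0$ and $\varphi_c(\rho)=0$. If $\rho>r$, then $\partial_r^2I\geq2r\varphi_c(\rho)$. As $4\beta\geq1$, the integrand is nonnegative in both cases.

Let now $r>c$, and write the integrand as $e-4\al\mu F(c)$. Put $x=\min(r,\rho)/\max(r,\rho)$. The integral in $y$ above equals $\min(r,\rho)-c\arctan x$. Therefore
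$$e=\begin{cases}
2\min\Big(1,\dfrac c\rho\Big)-\dfrac c\rho\Big[4\beta\Big(\arctan x-\dfrac x{1+x^2}\Big)-\dfrac23x^3\Big],&\rho<r,\\[3mm]
\dfrac c\rho\Big[4\beta\Big(1-\arctan x-\dfrac x{1+x^2}\Big)+\dfrac23+2x\Big],&\rho>r.
\end{cases}$$
On $[0,1]$, convexity and concavity respectively give
$$\arctan x-\frac x{1+x^2}\leq\frac{\pi-2}4\,x,\qquad\arctan x+\frac x{1+x^2}\leq\frac\pi4+\frac x2 .$$
For $\rho<r$ we also have $cx/\rho=c/r\leq\min(1,c/\rho)$. Hence $e\geq\gamma_0\min(1,c/\rho)$ in both cases, with
$$\gamma_0=\min\big(2-\beta(\pi-2),\ \beta(4-\pi)+\tfrac23\big).$$
Since $\al<\frac14$, the number $\gamma=\gamma_0-4\al$ is positive.
\end{proof}

We subtract the equations \eqref{weak} for $\psi_1$ and $\psi_2$, with the test function $\varphi_c$. This is allowed because both measures are absolutely continuous. Using $a_1-a_2=2\int\nu_s\,\d(\psi_1-\psi_2)$, \eqref{taylor} and Lemma \ref{lem:kernel}, we obtain
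\begin{equation}\label{eqG}
(\nu_s(c)-\al\bar a)\,G(c)+B_1\,cG'(c)+(B_1-B_2)\,cH_2'(c)=\int_0^\infty k(c,r)G(r)\,\d r .
\end{equation}

\begin{prop}\label{prop:order}
Let $\psi_0$ and $\psi_2$ be radial profiles with the same rate $B\geq0$ and with fluxes $J_0\geq J_2$. Then $H_0\geq H_2$.
\end{prop}

\begin{proof}
For $\lambda>1$, let $\psi_1$ be the image of $\psi_0$ under $v\mapsto\lambda v$. Then $B_1=\lambda B\geq B_2$, and
$$G(c)=G_\lambda(c)=H_0(c/\lambda)-H_2(c)$$
increases with $\lambda$. It suffices to prove that $G_\lambda\geq0$ for all $\lambda>1$.

\emph{First step: reduction to a bounded interval.} We claim that for each $\lambda_0>1$ there is $C_0$ such that, for all $\lambda\geq\lambda_0$,
\begin{equation}\label{reduce}
G_\lambda\geq0\text{ on }[0,C_0\lambda]\quad\Longrightarrow\quad G_\lambda\geq0\text{ on }[0,\infty).
\end{equation}
If $J_0>0$, this follows from Proposition \ref{prop:tail}, because $\lambda_0^{1+p}J_0>J_2$.

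If $J_0=0$, both profiles are regular. We multiply \eqref{eqG} by $-6c\,\mathbf 1_{G(c)<0}$, integrate in $c$, and use $k\geq0$ and $(B_1-B_2)H_2'\leq0$. Since $\int_0^\infty6c\,\varphi_c\,\d c=|v|^2$, the negative part $G_-$ satisfies
\begin{equation}\label{kato}
\int_0^\infty G_-(r)\big(\Delta\mathcal L|v|^2+12B_1\big)\,r\,\d r\geq0 .
\end{equation}
Here, with $\bar m=\int|w|^2\d s$,
$$\mathcal L|v|^2=-\al\Big(\nu_s|v|^2+\int|v-w||w|^2s(\d w)-\bar a|v|^2-2\bar m\,\nu_s\Big).$$
The integral term is convex in $v$. Also $\Delta(\nu_s|v|^2)\geq6\nu_s\geq6r$ and $\Delta\nu_s\leq2/r$. Thus
$$\Delta\mathcal L|v|^2\leq-\al\big(6r-6\bar a-4\bar m/r\big).$$
The bracket in \eqref{kato} is therefore negative for $r>\bar a+2B_1/\al+\sqrt{\bar m}$, and this threshold is at most $C_0\lambda$. If $G_-$ vanishes on $[0,C_0\lambda]$, then \eqref{kato} gives $G_-=0$.

\emph{Second step: large $\lambda$.} Take $C_0$ corresponding to $\lambda_0=2$, and choose $c_1>0$ with $H_2(c_1)\leq H_0(C_0)$. Then $G_\lambda\geq0$ on $[c_1,C_0\lambda]$. On $[0,c_1]$, convexity gives
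$$G_\lambda(c)\geq c\Big(\frac{1-H_2(c_1)}{c_1}-\frac{|H_0'(0)|}\lambda\Big).$$
By \eqref{reduce}, $G_\lambda\geq0$ for all large $\lambda$.

\emph{Third step: sliding.} Let $\lambda_*=\inf\{\lambda>1:G_\lambda\geq0\}$, and suppose that $\lambda_*>1$. Write $G=G_{\lambda_*}\geq0$.

If $G(c)=0$ for some $c>0$, then $G'(c)=0$, and \eqref{eqG} becomes
$$0\geq(\lambda_*-1)B\,cH_2'(c)=\int_0^\infty k(c,r)G(r)\,\d r\geq0 .$$
If $B>0$, the first inequality is strict. If $B=0$, then $J_0>0$ by Lemma \ref{lem:rep}(i), so $G>0$ near infinity and the second inequality is strict. Hence $G>0$ on $(0,\infty)$.

If $G'(0)=0$, we divide \eqref{eqG} by $c$ and let $c\to0$. The left-hand side has a nonpositive limit. The lower limit of the right-hand side is at least $\gamma\int|w|^{-1}\d s\int_0^\infty G\,\d r>0$. Hence $G'(0)>0$.

The function $G_\lambda(c)/c$ is continuous in $(\lambda,c)$ up to $c=0$, and we have shown that it is positive for $\lambda=\lambda_*$. By compactness and \eqref{reduce}, $G_\lambda\geq0$ for some $\lambda\in(1,\lambda_*)$. This contradicts the definition of $\lambda_*$.
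\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We first consider radial profiles, for $0<\al<\frac14$. Since $m_2=\int_0^\infty6cH(c)\,\d c$, Proposition \ref{prop:order} has the following consequence. Of two radial profiles with the same rate $B\geq0$, the one with the larger flux has at least as much energy, and the two coincide if their fluxes or their energies are equal.

A regular normalized radial profile exists by Proposition \ref{prop:exist}. Its rate $B_\al$ is positive by Lemma \ref{lem:rep}. Any other radial profile with $m_{3-4\al}<\infty$ is regular by Proposition \ref{prop:mom}, so it has zero flux and a positive rate. After a dilation its rate is $B_\al$, and it then coincides with the first one. This proves (i).

For each $B\geq0$ there is at most one normalized radial profile with rate $B$. For $B>B_\al$ there is none, because the regular profile dilated to have rate $B$ has zero flux and $m_2=(B/B_\al)^2>1$. For $0\leq B<B_\al$ we apply Proposition \ref{prop:exist} with $B_*=B$. By (i), the resulting profile is not regular, so its rate is $B$ and its flux is positive. This proves (ii), and (iii) follows from \eqref{tail}.

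Now let $\al\leq\frac1{100}$. A profile with $m_{3-4\al}<\infty$ is regular, so \eqref{Bformula} gives $\al a+2B>0$. This inequality also holds for any profile with $B\geq0$. By Theorem \ref{theo:sym}, all the profiles in the statement are radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:alld}]
The statements on moments are Proposition \ref{prop:mom}. Proposition \ref{prop:exist}, applied with $B_*=\infty$ and with $B_*=0$, gives the two profiles. By Lemma \ref{lem:rep}, both are functions and the second is not regular.
\end{proof}

\appendix

\section{Two quadratic forms associated with the collision operator}\label{app:forms}

We prove Theorem \ref{theo:forms}. By the approximation in Section \ref{sec:diff}, and Fatou's lemma for the left-hand side of \eqref{ineqA}, we may assume that $g\in C_c^\infty$. We use polar coordinates $v=w+r\omega$, and we set $x=\log r$ and $\partial=\partial_x$. The Fourier variable dual to $x$ is $t$, and $\tau=t^2$. The letter $Y$ runs over a real orthonormal basis of spherical harmonics, $l$ is the degree of $Y$, and $L=l(l+1)$.

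\subsection{Diagonalization}
By the Funk--Hecke formula, $\av{r^zY}_{v,w}=\varrho_l(z)\,r^zY(\omega)$, where
$$\varrho_l(z)=2\int_0^1\sigma^{z+1}P_l(\sigma)\,\d\sigma$$
and $P_l$ is the Legendre polynomial. These classical integrals are given by
\begin{equation}\label{rhol}
\varrho_0=\frac2{z+2},\qquad\varrho_1=\frac2{z+3},\qquad\varrho_{l+2}=\frac{z+1-l}{z+4+l}\,\varrho_l .
\end{equation}
The operators $\varrho_l(\partial)$ and $\varrho_l(1+\partial)$ are convolutions with exponentially decaying kernels. Put
$$q_j(z)=(j+1-z)(j+z),\qquad M_l=q_{l-1}q_{l+1},\qquad N_l=q_{l-2}\,q_l\,q_{l+2}.$$
Then $q_j(it)=j(j+1)+\tau+it$, and
$$\Delta^2(r^zY)=M_l(z)\,r^{z-4}Y,\qquad-\Delta^3(r^{1+z}Y)=N_l(z)\,r^{z-5}Y .$$

Let $y$ be a real function such that $y'$ is in the Schwartz class. We write $y_\pm=y(\pm\infty)$, $\widehat y=\widehat{y'}/(it)$ and
$$\{m;y\}=\frac1{2\pi}\int m(t)\,|\widehat y(t)|^2\,\d t .$$
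Let $\kappa(z)$ be $2\beta\varrho_l(z)-1$ or $2\beta\varrho_l(1+z)-1$, and let $M$ be a real polynomial. If $y_\pm=0$, or if $M(0)=0$, then
\begin{equation}\label{planch}
\int M(\partial)y\;\kappa(\partial)y\,\d x=\tfrac12M'(0)\kappa(0)\,(y_+^2-y_-^2)+\big\{\operatorname{Re}[M(-it)\kappa(it)];y\big\}.
\end{equation}
The first case is Plancherel's formula. In the second case, write $M(z)=z\widetilde M(z)$ and $\widetilde M(-z)\kappa(z)=M'(0)\kappa(0)+z\,\zeta(z)$. After integration by parts, the left-hand side equals $M'(0)\kappa(0)\int y'y+\int y'\,\zeta(\partial)y'$, which gives \eqref{planch}.

We expand
$$U=\sum_Yu(x)Y(\omega),\qquad\Phi-\Phi(w)=r\sum_Yy(x)Y(\omega),$$
and we set $f=e^xu=(\partial+1-l)(\partial+2+l)y$. All the derivatives $u'$ and $y'$ are in the Schwartz class.

\emph{The first form.} Since $8\pi g=-\Delta^2U$,
$$8\pi\int K[U](v,w)\,\d g=-8\pi U(w)^2-\sum_Y\int M_l(\partial)u\;\big(2\beta\varrho_l(\partial)-1\big)u\,\d x .$$
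We have $U=O(1/r)$ at infinity. So $u_\pm=0$, except that $u_-^2=4\pi U(w)^2$ for $l=0$. Moreover $M_0(0)=0$, $M_0'(0)=2$ and $2\beta\varrho_0(0)-1=1-2\al$. By \eqref{planch},
\begin{equation}\label{D1diag}
D_1(w)=\sum_Y\{\delta_l;u\},\qquad\delta_l=\operatorname{Re}\big[M_l(-it)\big(1-2\beta\varrho_l(it)\big)\big].
\end{equation}

\emph{The second form.} Since $8\pi g=-\Delta^3\Phi$ and $K[1]=-2\al r$,
$$8\pi\int K[\Phi](v,w)\,\d g=-16\pi\al\,\Phi(w)U(w)+\sum_Y\int N_l(\partial)y\;\big(2\beta\varrho_l(1+\partial)-1\big)y\,\d x .$$
The limit $y_-$ vanishes unless $l=1$, and $\sum y_-^2=\frac{4\pi}3|\nabla\Phi(w)|^2$. At infinity, $\Phi$ is the sum of a linear function, of $\frac r8\,\omega\cdot\Theta\omega$ and of a bounded function, where $\Theta=\int v\otimes v\,\d g$. The matrix $\Theta$ is traceless by \eqref{gcond}. Hence $y_+$ vanishes unless $l\in\{1,2\}$. For these degrees $N_l(0)=0$, and
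$$N_1'(0)\big(2\beta\varrho_1(1)-1\big)=-24\al,\qquad N_2'(0)\big(2\beta\varrho_2(1)-1\big)=64\beta-120 .$$
So the boundary terms at $+\infty$ are nonpositive, and those at $-\infty$ add up to $16\pi\al|\nabla\Phi(w)|^2$. Therefore
\begin{equation}\label{D3diag}
D_3(w)\geq\sum_Y\{d_l;f\},\qquad d_l=\frac{\operatorname{Re}\big[N_l(-it)\big(1-2\beta\varrho_l(1+it)\big)\big]}{((l-1)^2+\tau)((l+2)^2+\tau)} .
\end{equation}

\subsection{Lower bounds on the symbols}
For $l\leq2$, \eqref{rhol} gives the following products.
$$\begin{array}{c|c|c}
l&M_l(-it)\,\varrho_l(it)&N_l(-it)\,\varrho_l(1+it)\\ \hline
0&-2it(1+\tau)&-2it(1+\tau)(4+\tau)\\
1&-2it(2+\tau+it)&-2it(1+\tau)(6+\tau+it)\\
2&2(1+\tau)(3-it)&-2it(4+\tau)(4+\tau+3it)
\end{array}$$
Taking real parts and using $\beta\leq1$, we obtain
\begin{align*}
\delta_0&=\tau^2+\tau,& d_0&=\tau,\\
\delta_1&=\tau^2+(5-4\beta)\tau\geq\tau^2+\tau,& d_1&=\frac{(1+\tau)(10-4\beta+\tau)}{9+\tau}\geq\tfrac23(1+\tau),
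\end{align*}
and
\begin{align*}
\delta_2&=\tau^2+13\tau+24-12\beta(1+\tau)\geq\tau^2+\tau+12,\\
d_2&=\tau\,\frac{\tau^2+23\tau+94-12\beta(4+\tau)}{(1+\tau)(16+\tau)}\geq\tau\,\frac{\tau^2+11\tau+46}{(1+\tau)(16+\tau)} .
\end{align*}

Let now $l\geq3$ and $\operatorname{Re}z\in\{0,1\}$. By \eqref{rhol}, $|\varrho_{l+2}|\leq|\varrho_l|$, and
$$2\varrho_3=\frac{4z}{(z+3)(z+5)},\qquad2\varrho_4=\frac{4(z+1)(z-1)}{(z+2)(z+4)(z+6)} .$$
On both lines one has $|z+3||z+5|\geq8|z|$ and $|z+4||z+6|\geq8|z+1|$. Hence $|2\beta\varrho_l|\leq\frac12$.

For $j\geq1$, the argument of $q_j(it)$ is at most $1/(2\sqrt{j(j+1)})$ in absolute value. So $|\arg M_l(it)|\leq0.32$ and $|\arg N_l(it)|\leq0.59$. Set
$$T_l=(l^2+\tau)((l+1)^2+\tau).$$
From $|q_j(it)|\geq j(j+1)+\tau$ we see that $|M_l(it)|\geq\frac56T_l$, and that $|N_l(it)|$ is at least six times the denominator in \eqref{D3diag}. It follows that
$$\delta_l\geq\tfrac56\big(\cos0.32-\tfrac12\big)T_l\geq\tfrac13T_l,\qquad d_l\geq6\big(\cos0.59-\tfrac12\big)\geq1\qquad(l\geq3).$$
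In particular, $D_1(w)$ and $D_3(w)$ are nonnegative.

\subsection{Proof of the two inequalities}
By the Cauchy--Schwarz inequality, it suffices to prove \eqref{ineqA} and \eqref{ineqB} for the contribution of each $Y$. From now on $D_1=\{\delta_l;u\}$ and $D_3=\{d_l;f\}$. The contribution to the left-hand side of \eqref{ineqA} is
$$T=\int(u''+u'-Lu)^2\,\d x=\{T_l;u\}.$$
With $X=\int u'^2e^x\d x$ and $Z=\int u^2e^x\d x$, the other contributions are
$$n_1=\int(u''+u'-Lu)^2e^{-x}\,\d x,\qquad n_3=X+LZ=-\int(u''+u'-Lu)f\,\d x .$$
Integration by parts gives Hardy's inequality $Z\leq4X$, and also the identity
\begin{equation}\label{pair}
\int(c_2u''+c_1u'+c_0u)\,f'\,\d x=\big(c_1-\tfrac32c_2\big)X+\tfrac12(c_2-c_1+c_0)Z .
\end{equation}

\emph{Degree $0$.} Here $T=D_1$. By \eqref{pair}, $n_3=-2\int(u''+u')f'$, so $n_3^2\leq4D_1D_3$.

\emph{Degree $1$.} Let $h=u'-u$. Writing $h=e^{x/2}\tilde h$, we see that
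$$n_1=\int(h'+2h)^2e^{-x}\geq\tfrac{25}4\int h^2e^{-x}.$$
Also $n_3\geq\frac94Z$. Hence $\int u^2=-\int hu\leq\frac4{15}\sqrt{n_1n_3}$. Since $T_1-4\delta_1\leq4+\tau-3\tau^2\leq\frac{49}{12}$, we get
$$T\leq4D_1+\tfrac{49}{45}\sqrt{n_1n_3},$$
which implies \eqref{ineqA}. By \eqref{pair}, $\int(u''+u'-2u)(f'+f)=-\frac32n_3$. As $\int(f'+f)^2\leq\frac32D_3$, this gives $n_3^2\leq\frac23TD_3$. Together with the bound on $T$, this implies \eqref{ineqB}.

\emph{Degree $2$.} We have $4\delta_2-T_2\geq3\tau^2-9\tau+12>0$, so $T\leq4D_1$. By \eqref{pair},
$$n_3=\int(2u''+4u'+14u)f'\,\d x .$$
By Plancherel's formula, the bound $n_3^2\leq7D_1D_3$ follows from $\tau\,|14-2\tau+4it|^2\leq7\delta_2d_2$. For this it is enough that
\begin{multline*}
7(\tau^2+\tau+12)(\tau^2+11\tau+46)-4(\tau^2-10\tau+49)(1+\tau)(16+\tau)\\
=3\tau^4+56\tau^3+903\tau^2-1446\tau+728
\end{multline*}
be nonnegative. This holds because $1446^2<4\cdot903\cdot728$.

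\emph{Degree $l\geq3$.} Here $T\leq3D_1$ and $n_3^2\leq T\int f^2\leq3D_1D_3$.

This completes the proof of Theorem \ref{theo:forms}.\qed

\section{Existence of self-similar profiles}\label{app:exist}

We use a fixed point argument, as in \cite{BL1}, but for a single time step on a bounded set of velocities. The energy lost in the step is restored partly by a dilation and partly by a source at high speed. A source of this kind is used in the simulations of \cite{BM}.

\begin{prop}\label{prop:exist}
Let $d\geq2$, $0<\al<\al_d$ and $B_*\in[0,\infty]$. There is a normalized radial profile with a finite rate $B\in[0,B_*]$, which is regular if $B<B_*$.
\end{prop}

\begin{proof}
Let $R>1$ and $\varepsilon=1/(2R)$. Let $\mathcal Z$ be the set of radial probability measures on the closed ball of radius $R$ with $m_2=1$. It is convex and weakly compact. We define a map $\psi\mapsto\psi'''$ on $\mathcal Z$ in three stages.

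First let $\Pi$ be the projection onto the ball, and set
$$\psi'=(1-\varepsilon\nu+\varepsilon\al a)\psi+\varepsilon\beta\,\Pi_\#\Q^+(\psi,\psi).$$
This is a radial probability measure. Since $\nu$ is nondecreasing in $|v|$,
\begin{equation}\label{loss}
m_2(\psi')\leq1-\varepsilon\al\Big(\int\nu|v|^2\d\psi-a\Big)\leq1 .
\end{equation}
Next, for $h\geq0$, let $S_h$ act on radial measures by moving the speed $r$ to $\min(R,r+h(r+1/R))$. The function $h\mapsto m_2(S_h\psi')$ is continuous, and it increases strictly until it reaches $R^2$. So it equals $1$ for a unique $h_0\geq0$, which depends continuously on $\psi$. Put $h=\min(h_0,\varepsilon B_*)$ and $\psi''=S_h\psi'$.

Finally, let $\psi'''=(1-j)\psi''+j\sigma_R$, where $\sigma_R$ is the uniform law on $\{|v|=R\}$ and $j\in[0,1)$ is fixed by $m_2(\psi''')=1$.

This map is continuous from $\mathcal Z$ to $\mathcal Z$. By the Schauder--Tychonoff theorem it has a fixed point $\psi=\psi_R$. We now estimate it uniformly for large $R$.

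Fix $q\in(1,p)$. Applying \eqref{rem} to $\min(r,R)^q$ gives
$$m_q(\psi')-m_q(\psi)\geq\varepsilon\big((2\beta\varrho(q)-1)\,m_{q+1}(\psi)-C\big).$$
The other two stages do not decrease $m_q$, and the three increments add up to zero. Hence $m_{q+1}(\psi)\leq C$, and each of the last two increments is at most $C\varepsilon$.

The third increment is at least $j(R^q-1)$, so $j/\varepsilon\to0$. Since $m_2(\psi)=1$ and $q+1>2$, the mass that $\psi$ gives to some fixed annulus $\{\frac12\leq|v|\leq C\}$ is bounded below. On this annulus $\psi'\geq\psi/2$. So the second increment is at least $\min(h,1)/C$, and $h\leq C\varepsilon$.

Along a sequence $R\to\infty$, the measures $\psi_R$ converge weakly to a radial probability measure with $m_2=1$, and $h/\varepsilon$ converges to a finite $B\in[0,B_*]$. We test $(\psi'''-\psi)/\varepsilon=0$ against a radial $\varphi\in C_c^\infty$ and pass to the limit. This gives \eqref{weak}. By rotation invariance and density, these test functions suffice.

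If $B<B_*$, then $h=h_0$ for large $R$. Thus $1=m_2(S_h\psi')\leq m_2(\psi')+Ch$, and \eqref{loss} gives $m_3(\psi_R)\leq\int\nu|v|^2\d\psi_R\leq C$. The limit is then regular by Proposition \ref{prop:mom}.
\end{proof}

\section{Useful inequalities for odd potentials}\label{app:ineq}

\begin{lem}
Let $g$ satisfy \eqref{gcond} and be odd under the reflection $v\mapsto\bar v$ in a plane through the origin. Then, for all $v,w\in\R^3$,
\begin{gather}
4\pi\,|v-w|\,\av{U^2}_{v,w}\leq\tfrac43\,n_3,\label{trace}\\
4\pi\,U(w)^2\leq\sqrt{n_1n_3},\label{sup}\\
\Phi(w)^2\leq\frac{|w|^3\,n_3}{48\pi},\qquad|\nabla\Phi(w)|^2\leq\frac{|w|\,n_3}{16\pi}.\label{Phi}
\end{gather}
\end{lem}

\begin{proof}
Both $U$ and $\Phi$ are odd. When they are tested against a distribution $\mu$, we may therefore replace $\mu$ by its odd part $\frac12(\mu-\bar\mu)$.

Let $\sigma$ be the uniform law on a sphere of radius $\rho$, and let $\av\cdot$ denote the mean for $\sigma$. The harmonic extension of the trace to both sides of the sphere minimizes the Dirichlet integral. A harmonic of degree $l$ and mean square $1$ contributes $4\pi\rho(2l+1)$ to it. Hence
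$$n_3\geq4\pi\rho\big(3\av{U^2}-2\av U^2\big).$$
The energy of $\frac12(\sigma-\bar\sigma)$ for the positive kernel $1/(4\pi|z|)$ is at most $1/(8\pi\rho)$. So $4\pi\rho\av U^2\leq n_3/2$. These two bounds give \eqref{trace}.

For $m>0$, the fundamental solution of $\Delta^2-m^2\Delta$ is $(1-e^{-m|z|})/(4\pi m^2|z|)$. It is positive and equals $1/(4\pi m)$ at the origin. Testing $U$ against $\frac12(\delta_w-\delta_{\bar w})$ gives $U(w)^2\leq(n_1+m^2n_3)/(8\pi m)$. Optimizing in $m$ gives \eqref{sup}.

For \eqref{Phi}, consider compactly supported distributions of order at most one that annihilate affine functions. On these, the form $[\mu,\mu']=\langle\mu\otimes\mu',|x-y|^3\rangle$ is a positive multiple of the scalar product of $\dot H^{-3}$. For $g\in C_c^\infty$ we have $\langle\mu,\Phi\rangle=\frac1{12}[\mu,g]$ and $[g,g]=\frac3{2\pi}n_3$. The Cauchy--Schwarz inequality and approximation therefore give
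\begin{equation}\label{rkhs}
\langle\mu,\Phi\rangle^2\leq\frac{n_3}{96\pi}\,E(\mu),\qquad E(\mu)=\tfrac12\big([\mu,\mu]-[\mu,\bar\mu]\big).
\end{equation}
By homogeneity, we may assume that the plane is $\{v_1=0\}$ and that $w=(b,b',0)$, with $b\geq0$ and $b^2+b'^2=1$.

Take first $\langle\mu,\varphi\rangle=\varphi(w)-\varphi(0)-w\cdot\nabla\varphi(0)$. Then $[\mu,\mu]=4$ and $[\mu,\bar\mu]=4+8b^3-12b^2$. So $E(\mu)=6b^2-4b^3\leq2$, which gives the first bound.

Take next $\langle\mu,\varphi\rangle=e\cdot(\nabla\varphi(w)-\nabla\varphi(0))$ with $|e|=1$. From $\nabla^2|z|^3=3(|z|\,\mathrm{Id}+z\otimes z/|z|)$ one finds $E(\mu)=3\,e\cdot\mathsf Me$, where
$$\mathsf M=\begin{pmatrix}2-2b+2b^2&bb'&0\\ bb'&b&0\\0&0&b\end{pmatrix}.$$
The matrix $2\,\mathrm{Id}-\mathsf M$ has a nonnegative diagonal, and the determinant of its upper block is $b(1-b)^2(4+b)\geq0$. Hence $E(\mu)\leq6$, and \eqref{rkhs} gives the second bound.
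\end{proof}

\end{document}
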